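\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{\bf Sharp Gradient Estimates for Non-Linear Monotone SPDEs with Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\H{\mathbb H}\def\V{\mathbb V}\def\U{\mathbb U}\def\CC{\mathbb C}
\def\B{\mathscr B}\def\F{\mathscr F}\def\L{\mathscr L}
\def\d{{\rm d}}\def\e{{\rm e}}\def\ii{{\rm i}}
\def\Ent{{\rm Ent}}\def\sgn{{\rm sgn}}
\def\<{\langle}\def\>{\rangle}
\def\kk{\kappa}\def\vv{\varepsilon}\def\dd{\delta}\def\si{\sigma}
\maketitle

\begin{abstract}
We prove $L^p$-gradient estimates for the Markov semigroup of a monotone SPDE with general multiplicative noise. Let $r$ be the degree of the drift, and let $\kappa$ be the exponent which compares the dissipation with the noise. For $r\ge1$, F.-Y. Wang obtained a Lipschitz bound when $\kappa>2r$, and log-Lipschitz or H\"older bounds when $r-1<\kappa\le 2r$. Under a weaker hypothesis, we obtain the $L^2$-gradient estimate and the log-Harnack inequality with quadratic cost for every $\kappa>r-1$. The rate in time is optimal, and no modulus of continuity is available when $\kappa\le r-1$. For $r\in(0,1)$, we determine exactly when the gradient estimate left open by Wang holds with a constant depending only on the hypotheses. Stochastic porous media, $p$-Laplacian and fast-diffusion equations serve as examples.
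\end{abstract}

\section{Introduction}

Stochastic porous media, fast-diffusion and $p$-Laplacian equations are solved by the variational method of Pardoux \cite{P} and Krylov--Rozovskii \cite{KR}; see also \cite{RRW,LR}. When the noise is additive, their semigroups satisfy dimension-free Harnack inequalities \cite{W07,LW08,L,Wbook}. Less is known for multiplicative noise. Wang \cite{W15} proved gradient and H\"older estimates by reflecting an independent additive part of the noise. Zhang \cite{Z} dispensed with the additive part and obtained the strong Feller property and H\"older estimates. Z. Liu \cite{ZL} proved an asymptotic log-Harnack inequality, and recorded the log-Harnack inequality itself as open for porous media and $p$-Laplacian equations with multiplicative noise.

Let $\V\subset\H\subset\V^*$ be a Gelfand triple. We write $\|\cdot\|$ for the norm of $\H$, and $\<\cdot,\cdot\>$ for both the inner product and the dualization. Let $W$ be a cylindrical Brownian motion on a separable Hilbert space $\U$, whose norm is also written $\|\cdot\|$. We study
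\begin{equation}\label{E}
\d X_t=A(t,X_t)\d t+B(t,X_t)\d W_t,\qquad t\in[0,T],
\end{equation}
with measurable $A:[0,T]\times\V\to\V^*$ and $B:[0,T]\times\V\to\L_{HS}(\U,\H)$. Put
$$D_t(u,v)=-\<A(t,u)-A(t,v),u-v\>-\tfrac12\|B(t,u)-B(t,v)\|_{HS}^2.$$
The standing assumptions are those of \cite{W15}. For some $r,C_0,\theta_0>0$ and $K\ge0$, and for all $t\in[0,T]$ and $u,v,w\in\V$:
\begin{enumerate}
\item[$(A1)$] (Monotonicity) $D_t(u,v)\ge-K\|u-v\|^2$.
\item[$(A2)$] (Hemicontinuity) $s\mapsto\<A(t,u+sv),w\>$ is continuous on $\R$.
\item[$(A3)$] (Coercivity) $\<A(t,v),v\>+\frac12\|B(t,v)\|_{HS}^2\le C_0(1+\|v\|^2)-\theta_0\|v\|_\V^{r+1}$.
\item[$(A4)$] (Growth) $|\<A(t,v),u\>|\le C_0(1+\|v\|_\V^{r+1}+\|u\|_\V^{r+1}+\|u\|^2+\|v\|^2)$.
\end{enumerate}
Under these assumptions, on any stochastic basis, \eqref{E} has a unique continuous $\H$-valued solution $X_{s,t}(x)$ starting from $x\in\H$ at time $s$. It is strong Markov, and It\^o's formula holds for the square of the norm; see \cite{KR,LR} and \cite[Theorems 2.1 and A.2]{RRW}. Inside integrals, a solution is identified with its $\V$-valued version. Let $P_{s,t}(x,\cdot)$ be the law of $X_{s,t}(x)$, let $P_{s,t}f(x)=\E f(X_{s,t}(x))$ and $P_t=P_{0,t}$, and set
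$$\|\nabla g\|(x)=\limsup_{y\to x}\frac{|g(y)-g(x)|}{\|y-x\|}.$$

Our aim is to estimate $\|\nabla P_{s,t}f\|$ in the whole possible range of parameters. We use no reflection. The argument rests on two observations.
\begin{enumerate}
\item[(i)] It is enough to show that, for each time step, the laws starting from two sufficiently close points have a fixed overlap. Since the solution is Lipschitz in the initial value in mean square, this crude information improves itself to a gradient estimate, with no loss in the rate.
\item[(ii)] To produce the overlap, one may push a solution along $BB^*(X-Y)$ instead of $X-Y$. Hence $X-Y$ need not lie in the range of the noise.
\end{enumerate}

Section 2 states the results and compares them with earlier ones. Section 3 develops (i) and (ii). Sections 4 and 5 contain the proofs for $r\ge1$ and for $r\in(0,1)$, and Section 6 treats specific models.

\section{Main results}

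We strengthen $(A1)$ as follows.
\begin{enumerate}
\item[$(A1^*)$] There are $K\ge0$ and $\theta,\kk>0$ such that, for $t\in[0,T]$ and $u\ne v$ in $\V$, we have $B(t,v)^*(u-v)\ne0$ and
$$D_t(u,v)+K\|u-v\|^2\ge\frac{\theta\|u-v\|^{1+(r\lor1)}}{(\|u\|_\V\lor\|v\|_\V)^{(1-r)^+}}\bigg(\frac{\|u-v\|}{\|B(t,v)^*(u-v)\|}\bigg)^{\kk}.$$
\end{enumerate}
In \cite{W15} the noise has the form $B_1(t,X_t)\d W^{(1)}_t+Q\d W_t^{(2)}$, that is, $B=(B_1,Q)$. The conditions $(A1')$ and $(A1'')$ of that paper are the above inequality with the last factor replaced by $(\|u-v\|_Q/\|u-v\|)^\kk$, where $\|w\|_Q=\inf\{\|z\|:Qz=w\}$. We call this setting $(W)$. Since
$$\|w\|^2\le\|w\|_Q\|Q^*w\|\le\|w\|_Q\|B(t,v)^*w\|,$$
$(W)$ implies $(A1^*)$ with the same constants. Unlike $(W)$, condition $(A1^*)$ needs neither an additive part in the noise nor the inclusion of $\V$ in the range of $Q$.

Throughout, $0\le s<t\le T$ and $\tau=(t-s)\land1$. For $p=\infty$, the expression $(P_{s,t}|f|^p)^{1/p}$ means $\|f\|_\infty$.

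\subsection{For $r\ge1$}

For $\kk>r-1$, let
$$\gamma=\frac{\kk+2}{2(\kk+1-r)},\qquad \ell(\tau)=\theta^{\frac1{\kk+1-r}}\,\tau^\gamma.$$

\begin{thm}\label{T1}
Let $r\ge1$. Assume $(A1^*)$ with $\kk>r-1$, and $(A2)$--$(A4)$. There is a constant $C=C(r,\kk,K)$ such that the following hold for all $x,y\in\H$ and $f\in\B_b(\H)$.
\begin{enumerate}
\item[$(1)$] For every $p\in[2,\infty]$,
\begin{equation}\label{G1}
|P_{s,t}f(x)-P_{s,t}f(y)|\le\frac{C\|x-y\|}{\ell(\tau)}\sum_{z\in\{x,y\}}(P_{s,t}|f|^p)^{\frac1p}(z),
\end{equation}
and consequently
\begin{equation}\label{G2}
\|\nabla P_{s,t}f\|(x)\le\frac{2C}{\ell(\tau)}(P_{s,t}|f|^p)^{\frac1p}(x).
\end{equation}
\item[$(2)$] Suppose in addition that
\begin{equation}\label{BL}
\|(B(t,u)-B(t,v))^*(u-v)\|\le K_0\|u-v\|^2,\qquad t\in[0,T],\ u,v\in\V.
\end{equation}
Then \eqref{G1} and \eqref{G2} hold for every $p>1$, with $C$ depending also on $p$ and $K_0$.
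\item[$(3)$] If $\inf f>0$, then
$$P_{s,t}\log f(x)\le\log P_{s,t}f(y)+\frac{C\|x-y\|^2}{\ell(\tau)^2}.$$
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} (1) Under $(W)$, \cite[Theorem 2.1]{W15} gives \eqref{G2} for $p=\infty$ and $\kk>2r$. It gives a log-Lipschitz bound for $\kk=2r$, and H\"older continuity of order $1/\gamma$ for $r-1<\kk<2r$. In \cite{Z}, H\"older continuity of order $\frac{\kk+1-r}{2\kk}$ is proved for $\kk\ge2$, $\kk>r-1$. The assumptions there are $BB^*\ge QQ^*$, the inequality in $(W)$, and a further bound on the increments of $B$. These also imply $(A1^*)$.

(2) For additive noise under $(W)$ with $\kk\ge2$, \cite[Theorem 2.2.1]{Wbook} gives a log-Harnack inequality with $\|x-y\|^{2(\kk+1-r)/\kk}$ in place of $\|x-y\|^2$. When $r>1$, that exponent is too small to yield a gradient estimate by linearization. Assertion (3) answers, under $(A1^*)$, the question on the log-Harnack inequality in \cite{ZL}.

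(3) Suppose also that $D_t(u,v)\ge\lambda\|u-v\|^2$ for some $\lambda>0$. Then \eqref{G1} on $[t-1,t]$ and the Schwarz inequality give $\|\nabla P_tf\|\le C'\e^{-\lambda t}(P_tf^2)^{1/2}$ for $t\ge1$. This removes the loss for $\kk\le2$ in \cite[Theorem 2.2(2)]{W15}.

\medskip
The rate, the range of $\kk$ and the range of $p$ in Theorem \ref{T1}(1) are all optimal.

\begin{thm}\label{T2}
Let $r\ge1$ and $T=1$.
\begin{enumerate}
\item[$(1)$] For each $\kk>r-1$ there is an autonomous equation with additive noise, satisfying $(A1^*)$ and $(A2)$--$(A4)$, such that for some $c>0$,
$$\sup_{\|f\|_\infty\le1}\ \sup_{x\in\H}\|\nabla P_tf\|(x)\ge ct^{-\gamma},\qquad t\in(0,1].$$
\item[$(2)$] Let $0<\kk\le r-1$, and let $\omega:(0,1]\to(0,\infty)$ satisfy $\omega(0+)=0$. There is an autonomous equation with additive noise, satisfying $(W)$ and $(A2)$--$(A4)$, such that
$$\sup_{\|f\|_\infty\le1}\ \sup_{0<\|x\|\le1}\frac{|P_tf(x)-P_tf(0)|}{\omega(\|x\|)}=\infty,\qquad t\in(0,1].$$
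\item[$(3)$] Let $\kk>r-1$ and $p\in(1,2)$. Without \eqref{BL}, the estimate \eqref{G2} does not hold with a constant depending only on $r,\kk,K,\theta,p$.
\end{enumerate}
\end{thm}

\subsection{For $r\in(0,1)$}

In this case we set
$$a=\frac{1-r}{\kk(1+r)}.$$

\begin{thm}\label{T3}
Let $r\in(0,1)$. Assume $(A1^*)$ with any $\kk>0$, and $(A2)$--$(A4)$. Let $p\in(1,\infty]$, and suppose that one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $\frac1p+a\le\frac12$;
\item[{\rm(b)}] $p>2$, and $\|B(t,v)^*v\|\le K_0\|v\|(1+\|v\|)$ for all $t,v$;
\item[{\rm(c)}] $B$ satisfies \eqref{BL}.
\end{enumerate}
Then there is $C$, depending only on $p$ and the constants in the assumptions, such that for all $x,y\in\H$ and $f\in\B_b(\H)$,
$$|P_{s,t}f(x)-P_{s,t}f(y)|\le\frac{C\|x-y\|}{\tau^{\frac{\kk+2}{2\kk}}}\sum_{z\in\{x,y\}}\Big(1+\frac{\|z\|^2}\tau\Big)^a(P_{s,t}|f|^p)^{\frac1p}(z).$$
Consequently,
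\begin{equation}\label{G3}
\|\nabla P_{s,t}f\|(x)\le\frac{2C}{\tau^{\frac{\kk+2}{2\kk}}}\Big(1+\frac{\|x\|^2}\tau\Big)^a(P_{s,t}|f|^p)^{\frac1p}(x).
\end{equation}
\end{thm}

\begin{thm}\label{T4}
Let $r\in(0,1)$ and $\kk>0$.
\begin{enumerate}
\item[$(1)$] For any $\tau\in(0,1]$ and $R\ge1$ there is an equation on $\R$ with additive noise, satisfying $(W)$ and $(A2)$--$(A4)$ with constants independent of $\tau$ and $R$, such that
$$\|\nabla P_\tau f\|(x)\ge\tfrac1{24}\,\tau^{-\frac{\kk+2}{2\kk}}(R^2/\tau)^a$$
for some $0\le f\le1$ and some $x\in[R,13R]$.
\item[$(2)$] Let $p\in(1,\infty]$ and $\frac1p+a>\frac12$. There is a sequence of finite-dimensional equations, satisfying $(W)$ and $(A2)$--$(A4)$ with common constants, for which \eqref{G3} holds with no common constant $C$.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.2.} Since $\frac{\kk+2}{2\kk}+a=\frac{4+\kk(1+r)}{2\kk(1+r)}$, the estimate \eqref{G3} with $p=\infty$ implies the one proposed after \cite[Theorem 2.3]{W15}. In \cite{W15} it is proved for additive noise and $\kk\ge\frac4{1+r}$, and the other cases are left open. By Theorems \ref{T3} and \ref{T4}, it holds for arbitrary $B$, with a constant depending only on the hypotheses, if and only if $\kk\ge\frac{2(1-r)}{1+r}$. For $B$ of linear growth it holds for every $\kk>0$. Note that Theorems \ref{T2}(3) and \ref{T4} concern the uniformity of the constant; they do not assert failure for one fixed equation.

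\section{Asymptotic couplings and a self-improvement principle}

In this section we assume $(A1^*)$ with $\kk>(r-1)^+$, and $(A2)$--$(A4)$. It\^o's formula and Gronwall's lemma give
\begin{equation}\label{M1}
\E\|X_{s,t}(x)-X_{s,t}(y)\|^2\le\e^{2K(t-s)}\|x-y\|^2,
\end{equation}
\begin{equation}\label{M2}
\E\|X_{s,t}(x)\|^2+\E\int_s^t\|X_{s,u}(x)\|_\V^{r+1}\d u\le C(t-s+\|x\|^2),\qquad t-s\le1.
\end{equation}
By $(A3)$, $(A4)$ and \eqref{M2}, we also have $\E\int_s^t\|B(u,X_{s,u}(x))\|_{HS}^2\d u<\infty$. We write $\|\mu-\nu\|_{var}$ for the total mass of $|\mu-\nu|$, and $\Ent(\mu|\nu)$ for the relative entropy. Pinsker's inequality reads $\|\mu-\nu\|_{var}^2\le2\Ent(\mu|\nu)$.

\subsection{Asymptotic couplings by change of measure}

Coupling by change of measure originates in \cite{ATW,W07}, and was adapted to multiplicative noise in \cite{W11}. The control we would like to use points along $B(s,Y_s)^*(X_s-Y_s)$, but the resulting equation need not be monotone. We therefore freeze $X-Y$ on a time grid.

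Fix $t\in(0,T\land1]$, points $x\ne y$, and $N$ with $N^{-1}<\|x-y\|<N$. Let $L:[0,t]\times[N^{-1},N]\to(0,\infty)$ be Lipschitz continuous, and extend it by $L(s,z)=L(s,(z\lor N^{-1})\land N)$. For $n\ge1$, let $[s]$ be the largest multiple of $t/n$ not exceeding $s$. Write $\sgn(v)=v/\|v\|$, with $\sgn(0)=0$. Put $Y_s=X_{0,s}(y)$ and $B_s=B(s,Y_s)$. We define $u$ and $X^n$ by
$$Z_s=X^n_s-Y_s,\qquad u_s=L(s,\|Z_{[s]}\|)\,\sgn(B_s^*Z_{[s]}),$$
where $X^n$ is the solution of \eqref{E} starting from $x$ and driven by $W^n_s=W_s-\int_0^su_v\d v$ under the probability measure
$$\Q_n=\exp\bigg[\int_0^t\<u_s,\d W_s\>-\frac12\int_0^t\|u_s\|^2\d s\bigg]\P.$$
This definition is recursive. Once $X^n$ is known up to a grid point, $u$ is a known bounded progressive process up to the next one. Girsanov's theorem and the well-posedness of \eqref{E} then define $X^n$ up to that next point, consistently by uniqueness.

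Let $\E_n$ be the expectation under $\Q_n$, and set
$$\si=t\land\inf\{s:\|Z_s\|\notin(N^{-1},N)\},\qquad \alpha=\frac{\kk+1-(r\lor1)}{\kk+1},$$
$$L_s=L(s,\|Z_s\|),\qquad h_s=\|X^n_s\|_\V\lor\|Y_s\|_\V,\qquad \Theta_s=\big(\theta L_s^\kk h_s^{-(1-r)^+}\big)^{\frac1{\kk+1}}.$$
Below, $o(1)$ refers to $n\to\infty$ with all other data fixed.

\begin{prp}\label{P1}
\begin{enumerate}
\item[$(1)$] For $b\in(0,2]$ and positive $\varphi\in C^1([0,t])$,
\begin{align*}
&\E_n\bigg[\varphi(\si)\e^{-bK\si}\|Z_\si\|^b+\int_0^\si\e^{-bKs}\|Z_s\|^b\Big\{\frac{b\varphi(s)\Theta_s}{\|Z_s\|^\alpha}-\varphi'(s)\Big\}\d s\bigg]\\
&\qquad\le\varphi(0)\|x-y\|^b+o(1).
\end{align*}
\item[$(2)$] The entropy of $\Q_n$ relative to $\P$ on $\F_\si$ is at most $\frac12\E_n\int_0^\si L_s^2\d s+o(1)$.
\item[$(3)$] For bounded Lipschitz $g$, the random variable $\xi_g=\E(g(Y_t)|\F_\si)$ satisfies
$$|P_tg(x)-\E_n\xi_g|\le\E_n\big[(\sup g-\inf g)\land(\e^K{\rm Lip}(g)\|Z_\si\|)\big].$$
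\end{enumerate}
\end{prp}

\begin{proof}
Let $\Delta_n=\sup_{s\le\si}\|Z_s-Z_{[s]}\|\le2N$. The law of the continuous process $X^n$ under $\Q_n$ does not depend on $n$. The continuous process $Y$ does not depend on $n$, and $\d\Q_n/\d\P$ is bounded in $L^4(\P)$ uniformly in $n$, because $L$ is bounded. Hence $\Q_n(\Delta_n>\vv)\to0$ for each $\vv>0$, and so $\E_n\Delta_n^3\to0$. By H\"older's inequality, $\E_n(\int_0^t\|B_s\|_{HS}\d s)^{3/2}$ is bounded in $n$. Therefore
\begin{equation}\label{ER}
\E_n\bigg[\Delta_n\Big(1+\int_0^t\|B_s\|_{HS}\d s\Big)\bigg]\to0.
\end{equation}
For $s\le\si$ we have $\<\sgn(B_s^*Z_{[s]}),B_s^*Z_s\>\ge\|B_s^*Z_s\|-2\|B_s\|_{HS}\Delta_n$. Thus, with $c$ depending only on $L$ and $N$,
\begin{equation}\label{U}
\<u_s,B_s^*Z_s\>\ge L_s\|B_s^*Z_s\|-c\|B_s\|_{HS}\Delta_n,\qquad \|u_s\|^2\le L_s^2+c\Delta_n.
\end{equation}

(1) Under $\Q_n$,
$$\d Z_s=\{A(s,X^n_s)-A(s,Y_s)-B_su_s\}\d s+\{B(s,X^n_s)-B_s\}\d W^n_s,$$
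so the drift of $\|Z_s\|^2$ is $-2D_s(X_s^n,Y_s)-2\<u_s,B_s^*Z_s\>$. We use $(A1^*)$ and the inequality $z_1+z_2\ge z_1^{1/(\kk+1)}z_2^{\kk/(\kk+1)}$ for $z_1,z_2\ge0$. The powers of $\|B_s^*Z_s\|$ cancel, and we get
$$D_s(X^n_s,Y_s)+K\|Z_s\|^2+L_s\|B_s^*Z_s\|\ge\Theta_s\|Z_s\|^{2-\alpha}.$$
Since $z\mapsto z^{b/2}$ is increasing and concave, It\^o's formula and \eqref{U} yield, for $s\le\si$,
$$\d\|Z_s\|^b\le b\big\{K\|Z_s\|^b-\Theta_s\|Z_s\|^{b-\alpha}+cN^2\|B_s\|_{HS}\Delta_n\big\}\d s+\d M_s.$$
Here $M_{\cdot\land\si}$ is a $\Q_n$-martingale, since $\E_n\<M\>_\si^{1/2}<\infty$. Apply the product rule with $\varphi(s)\e^{-bKs}$, take expectations and use \eqref{ER}.

(2) The entropy equals $\frac12\E_n\int_0^\si\|u_s\|^2\d s$. Now use \eqref{U} and \eqref{ER}.

(3) The strong Markov property under $\P$ gives $\xi_g=P_{\si,t}g(Y_\si)$. Under $\Q_n$ it gives $P_tg(x)=\E_nP_{\si,t}g(X^n_\si)$. The claim follows from \eqref{M1}.
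\end{proof}

\subsection{From overlap to gradient estimates}

The next result is the main step. Its proof uses only the semigroup property. The envelopes in it are weighted variants of those of McShane \cite{M}, and \eqref{HG} is a gradient bound in the sense of Haj{\l}asz \cite{H}. For related links between Wasserstein bounds and regularization, see \cite{Ku,BE,AC}. In particular, \cite{AC} propagates a one-step estimate by means of a Wasserstein bound, but that one-step estimate already has the right order in $\|x-y\|$.

\begin{prp}\label{P2}
Let $p\in(1,\infty]$, $\frac1p+\frac1q=1$ and $t=t_0>t_1>\cdots>s$. Let $\Lambda\ge1$, and let $\psi_k:\H\to(0,\infty)$, $k\ge0$, be measurable. Assume that $\|x-y\|\psi_k(y)<1$ implies
$$\|P_{t_{k+1},t_k}(x,\cdot)-P_{t_{k+1},t_k}(y,\cdot)\|_{var}\le\tfrac12\quad\text{and}\quad\psi_k(y)\le\Lambda\psi_k(x).$$
Then, with $X_k=X_{s,t_{k+1}}$, for all $f\in\B_b(\H)$ and $x,y\in\H$,
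\begin{align*}
&|P_{s,t}f(x)-P_{s,t}f(y)|\\
&\quad\le2\Lambda\sum_{z\in\{x,y\}}(P_{s,t}|f|^p)^{\frac1p}(z)\sum_{k\ge0}2^{-\frac kq}\Big(\E\big[\|X_k(x)-X_k(y)\|^q\psi_k(X_k(z))^q\big]\Big)^{\frac1q}.
\end{align*}
\end{prp}

\begin{proof}
Let $\eta=2^{-1/q}$, $F_k=(P_{t_k,t}|f|^p)^{1/p}$ and $f_0=f$. We construct $f_k,g_k\in\B_b(\H)$ such that
\begin{equation}\label{DC}
|f_k|\le\eta^kF_k,\qquad P_{t_{k+1},t_k}f_k=g_k+f_{k+1},
\end{equation}
\begin{equation}\label{HG}
|g_k(x)-g_k(x')|\le2\Lambda\eta^k\|x-x'\|\big\{(\psi_kF_{k+1})(x)+(\psi_kF_{k+1})(x')\big\}.
\end{equation}
Given $f_k$ with $|f_k|\le\eta^kF_k$, put $v=P_{t_{k+1},t_k}f_k$ and $F=\eta^kF_{k+1}$. Then
$$|v|\le(P_{t_{k+1},t_k}|f_k|^p)^{1/p}\le F.$$
Apply H\"older's inequality to the measure $|P_{t_{k+1},t_k}(x,\cdot)-P_{t_{k+1},t_k}(y,\cdot)|$, which is dominated by the sum of the two laws. This gives
\begin{equation}\label{OS}
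|v(x)-v(y)|\le\eta\{F(x)+F(y)\}\qquad\text{if }\|x-y\|\psi_k(y)<1.
\end{equation}
Define the bounded, lower semicontinuous functions
$$g_\pm(x)=\sup_{y\in\H}\ \big(\pm v(y)-\eta F(y)\big)^+\big(1-\|x-y\|\psi_k(y)\big)^+.$$
Only points $y$ with $\|x-y\|\psi_k(y)<1$ contribute. For them, \eqref{OS} gives
$$(\pm v-\eta F)^+(y)\le(\pm v+\eta F)^+(x)\le2F(x),$$
and we have $\psi_k(y)\le\Lambda\psi_k(x)$. Using also the choice $y=x$, we obtain
$$(\pm v-\eta F)^+\le g_\pm\le(\pm v+\eta F)^+,\qquad g_\pm(x)-g_\pm(x')\le2\Lambda(\psi_kF)(x)\|x-x'\|.$$
Set $g_k=g_+-g_-$ and $f_{k+1}=v-g_k$. The first relation implies $v-\eta F\le g_k\le v+\eta F$, so that $|f_{k+1}|\le\eta^{k+1}F_{k+1}$. The second implies \eqref{HG}.

By \eqref{DC} and $\|f_k\|_\infty\le\eta^k\|f\|_\infty$, we have $P_{s,t}f=\sum_{k\ge0}P_{s,t_{k+1}}g_k$. Hence
$$|P_{s,t}f(x)-P_{s,t}f(y)|\le\sum_{k\ge0}\E|g_k(X_k(x))-g_k(X_k(y))|.$$
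To finish, insert \eqref{HG} and use H\"older's inequality together with
$$\|F_{k+1}(X_k(z))\|_{L^p(\P)}=(P_{s,t}|f|^p)^{1/p}(z).\qedhere$$
\end{proof}

\section{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}

We begin with an entropy bound, which extends \cite[Theorem 2.2.1]{Wbook} to the present setting.

\begin{lem}\label{L1}
In the situation of Theorem \ref{T1}, let $b=\frac{2(\kk+1-r)}\kk\in(0,2]$. There is $C=C(r,\kk,K)$ such that
$$\Ent\big(P_{s,t}(x,\cdot)\,\big|\,P_{s,t}(y,\cdot)\big)\le C\Big(\frac{\|x-y\|}{\ell(t-s)}\Big)^b,\qquad 0<t-s\le1.$$
\end{lem}

\begin{proof}
We may take the initial time to be $0$, and $x\ne y$. Let $\beta=\frac{\kk+2}\kk$ and $\dd\in(0,1)$, and define $c_1$ by $b(\theta c_1^\kk)^{1/(\kk+1)}=\beta+1$. In Proposition \ref{P1} take
$$\varphi(s)=(t+\dd-s)^{-\beta},\qquad L(s,z)=c_1z^{b/2}(t+\dd-s)^{-\frac{\kk+1}\kk}.$$
Then $b\Theta_s=(\beta+1)\|Z_s\|^\alpha/(t+\dd-s)$ for $s\le\si$. The integrand in Proposition \ref{P1}(1) therefore equals $\e^{-bKs}c_1^{-2}L_s^2$, and
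\begin{equation}\label{EB}
\E_n\bigg[\varphi(\si)\|Z_\si\|^b+c_1^{-2}\int_0^\si L_s^2\d s\bigg]\le\e^{2K}t^{-\beta}\|x-y\|^b+o(1).
\end{equation}
Either $\|Z_\si\|\in\{N^{-1},N\}$ or $\si=t$. Moreover $\varphi\ge2^{-\beta}$, $\varphi(t)=\dd^{-\beta}$ and $(1\land z)^2\le z^b$. So \eqref{EB} implies
$$\limsup_{n\to\infty}\E_n(1\land\|Z_\si\|)\le N^{-1}+c(N^{-b}+\dd^{\beta/2}),$$
with $c$ independent of $N$ and $\dd$.

Let $g$ be bounded and Lipschitz. Jensen's inequality gives $\E\e^{\xi_g}\le P_t\e^g(y)$. By the entropy inequality on $\F_\si$, Proposition \ref{P1}(2) and \eqref{EB},
$$\E_n\xi_g\le\log P_t\e^g(y)+\tfrac12\e^{2K}c_1^2t^{-\beta}\|x-y\|^b+o(1).$$
Let $n\to\infty$, and then $N\to\infty$ and $\dd\to0$. By Proposition \ref{P1}(3), the same bound holds for $P_tg(x)$. Since $c_1^2t^{-\beta}=C(r,\kk)\ell(t)^{-b}$, the variational formula for the entropy completes the proof.
\end{proof}

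\begin{proof}[Proof of Theorem \ref{T1}]
By $P_{s,t}=P_{s,s+1}P_{s+1,t}$ and Jensen's inequality, we may assume that $t-s=\tau\le1$.

(1) By Lemma \ref{L1} and Pinsker's inequality, Proposition \ref{P2} applies with
\begin{equation}\label{TK}
t_k=s+\frac\tau{k+1},\qquad\tau_k:=t_k-t_{k+1}=\frac\tau{(k+1)(k+2)},
\end{equation}
with $\Lambda=1$, and with the constant functions $\psi_k=C/\ell(\tau_k)\le C(k+2)^{2\gamma}/\ell(\tau)$. Since $q\le2$ and $\sum_k2^{-k/2}(k+2)^{2\gamma}<\infty$, \eqref{M1} gives \eqref{G1}. In particular $P_{s,t}|f|^p$ is continuous for $p<\infty$, and letting $y\to x$ gives \eqref{G2}.

(2) Let $w_u=X_{s,u}(x)-X_{s,u}(y)$. Under \eqref{BL} we have $\d\|w_u\|^2\le2K\|w_u\|^2\d u+\d M_u$ with $\d\<M\>_u\le4K_0^2\|w_u\|^4\d u$. Hence
\begin{equation}\label{M3}
\E\|w_u\|^j\le C(j,K,K_0)\|x-y\|^j,\qquad j\ge2,\ u\in[s,t],
\end{equation}
and the proof of (1) works for every $q<\infty$.

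(3) For finite measures, put $\Ent(\mu|\nu)=\sup_{g\in\B_b(\H)}\{\mu(g)-\nu(\e^g-1)\}$. If $\mu=\rho\nu$, this equals $\int(\rho\log\rho-\rho+1)\d\nu$, which is at most $\int(\rho-1)^2\d\nu$. By its definition, $\Ent$ is subadditive in the pair $(\mu,\nu)$, also for integrals of pairs. It does not increase when a Markov kernel is applied to both measures. In the integrals below, measures stand for their densities with respect to a common dominating measure.

Let $t'=\frac{s+t}2$, $\mu=P_{s,t'}(x,\cdot)$, $\nu=P_{s,t'}(y,\cdot)$, $P'=P_{t',t}$ and $\varrho=\|x-y\|/\ell(\tau)$. Applying \eqref{G1} with $p=2$ to the function $\d(\mu-\nu)/\d(\mu+\nu)$, we find
$$\chi:=\int\frac{(\mu-\nu)^2}{\mu+\nu}\le C\varrho^2.$$
Write $\mu=\mu_1+\mu_2$, where $\mu_1=\mu\land2\nu$. Considering the sets $\{\mu\le2\nu\}$ and $\{\mu>2\nu\}$ separately, we see that
$$\mu_2(\H)\le3\chi,\qquad\int\frac{(\mu_1-\nu)^2}\nu\le3\chi.$$
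Let $\pi$ be the law of $(X_{s,t'}(x),X_{s,t'}(y))$, and let $\pi_2(\d u,\d v)=\frac{\d\mu_2}{\d\mu}(u)\pi(\d u,\d v)$. The marginals of $\pi_2$ are $\mu_2$ and a measure $\nu_2\le\nu$. For $\nu_1=\nu-\frac12\nu_2\ge\frac12\nu$ we get
$$\Ent(\mu_1P'|\nu_1P')\le\Ent(\mu_1|\nu_1)\le4\int\frac{(\mu_1-\nu)^2}\nu+\int\frac{\nu_2^2}\nu\le15\chi.$$
For the remaining part, Lemma \ref{L1}, the bound $b\le2$ and \eqref{M1} give
\begin{align*}
\Ent(\mu_2P'|\tfrac12\nu_2P')&\le\int\big\{\Ent(P'(u,\cdot)|P'(v,\cdot))+\log2\big\}\pi_2(\d u,\d v)\\
&\le C\int\Big(1+\frac{\|u-v\|^2}{\ell(\tau)^2}\Big)\pi_2(\d u,\d v)\le C'(\chi+\varrho^2).
\end{align*}
Adding the two estimates yields $\Ent(\mu P'|\nu P')\le C''\varrho^2$, which is equivalent to (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\xi_t(z)$ solve the scalar equation $\d\xi=-|\xi|^{r-1}\xi\,\d t+\d\beta$ with $\xi_0=z$. Here and below, $\beta,\beta^0,\beta^1,\dots$ are independent real Brownian motions.

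In (1) and (2), the space is $\H=l^2$ with basis $(e_i)$, the noise is $B=Q={\rm diag}(q_i)$, and the equation is invariant under each reflection $x_i\mapsto-x_i$. For $f_i(x)=\sgn(x_i)$ and $z>0$, the strong Markov property then gives
\begin{equation}\label{RF}
P_tf_i(0)=0,\qquad P_tf_i(ze_i)=\P\big(\<X_{0,u}(ze_i),e_i\>>0\text{ for all }u\le t\big).
\end{equation}

(1) Take $q_i=2^{-i}$ for $i\ge0$, and
$$\|x\|_\V^{r+1}=\sum_iq_i^{-\kk}|x_i|^{r+1},\qquad A(x)_i=-q_i^{-\kk}|x_i|^{r-1}x_i.$$
Then $(A2)$--$(A4)$ hold, and $D(u,v)\ge2^{1-r}\|w\|_\V^{r+1}$ for $w=u-v$. Since $|w_i|\le q_i^{\kk/(r+1)}\|w\|_\V$, splitting the sum at $q_i=\vv$ gives
$$\|w\|^2\le\vv^{-2}\|Qw\|^2+C\vv^{\frac{2\kk}{r+1}}\|w\|_\V^2.$$
The choice $\vv=2\|Qw\|/\|w\|$ proves $(A1^*)$.

Let $s_i=q_i^{2(\kk+1-r)/(r+1)}$. The $i$-th coordinate of the solution starting from $s_i^\gamma e_i$ has the law of $(s_i^\gamma\xi_{u/s_i}(1))_{u\ge0}$. So for $t\in(s_{i+1},s_i]$, \eqref{RF} shows that the Lipschitz constant of $P_tf_i$ is at least
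$$s_i^{-\gamma}\,\P\Big(\min_{u\le1}\xi_u(1)>0\Big)\ge ct^{-\gamma}.$$

(2) Let $\zeta$ solve $\d\zeta_j=-j^2\zeta_j\d t+\d\beta^j$, $j\ge1$. This Gaussian process has continuous paths in $l^2$. Its coordinates are independent, and a centered Gaussian measure charges every ball around the origin. Hence, for $\zeta(0)=e_i/2$,
$$c_i:=\P\big(\zeta_i(u)>0\text{ and }\|\zeta(u)\|<1\text{ for all }u\le1\big)>0.$$
Choose $q_i\in(0,1/i]$ with $\omega(q_i/2)\le c_i/i$. Let $\V=Q(\H)$ with the norm $\|\cdot\|_Q\ge\|\cdot\|$, and let
$$A(x)_i=-\big\{i^2+q_i^{-2}\phi(\|x\|_Q)\big\}x_i,\qquad\phi(z)=(z^{r-1}-1)^+.$$
Since $r>1$ and $i^2\le q_i^{-2}$, conditions $(A2)$--$(A4)$ hold. As $\phi$ is non-decreasing, we have for $w=u-v$
\begin{align*}
D(u,v)&\ge\tfrac12\{\phi(\|u\|_Q)+\phi(\|v\|_Q)\}\|w\|_Q^2\ge\tfrac12\phi(\|w\|_Q/2)\|w\|^2\\
&\ge2^{-r}\|w\|^2\|w\|_Q^{r-1}-\tfrac12\|w\|^2.
\end{align*}
This is $(W)$ with $\kk=r-1$, and it implies $(W)$ for every smaller $\kk$. The solution starting from $q_ie_i/2$ equals $Q\zeta$ until $\|\zeta\|$ reaches $1$. By \eqref{RF},
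$$P_tf_i(q_ie_i/2)-P_tf_i(0)\ge c_i\ge i\,\omega(q_i/2).$$

(3) Fix $\lambda>0$, and $\dd>0$ with $(1+\dd)(r-1)<\kk$. With $b_n=\sqrt n\,1_{[0,1/n]}$, consider on $\R^2$ the system
\begin{align*}
\d X^1&=-\big(|X^1|^{r-1}+\tfrac12\lambda^2b_n^2\big)X^1\d t+\lambda b_nX^1\d\beta^0+\d\beta^1,\\
\d X^2&=-n^{-\kk}|X^2|^{r-1}X^2\d t+n^{1+\dd}b_n\d\beta^0+n\,\d\beta^2.
\end{align*}
It satisfies $(A2)$--$(A4)$. Moreover $D_t(u,v)\ge2^{1-r}(|w_1|^{r+1}+n^{-\kk}|w_2|^{r+1})$ and $\|B^*w\|^2\ge w_1^2+n^2w_2^2$. Distinguishing the cases $|w_1|\ge|w_2|$ and $|w_1|<|w_2|$, we obtain $(A1^*)$ with $K=0$ and $\theta=\theta(r,\kk)$.

Start from $(z,0)$ and let $n\to\infty$. After the time change from $[0,1/n]$ to $[0,1]$, the coefficients of the first equation converge locally uniformly to those of a geometric Brownian motion. The drift and the $\beta^2$-coefficient of $n^{-1-\dd}X^2$ tend to zero. Thus $(X_1^1,n^{-1-\dd}X_1^2)$ converges in law to $(\xi_1(Jz),G)$, where $G$ is standard normal and independent of $\xi$, and $J=\e^{\lambda G-\lambda^2}$.

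Suppose that \eqref{G2} holds with a constant independent of $n$ and $\lambda$. Apply it to $f(x)=\tanh(x_1)\phi(n^{-1-\dd}x_2)$ with $\phi\in C_b(\R)$, and integrate from $(0,0)$ to $(z,0)$. With $\psi(z)=\E\tanh\xi_1(z)$, we get in the limit
$$\big|\E\big[\phi(G)\{\psi(Jz)-\psi(0)\}\big]\big|\le C|z|\,\|\phi(G)\|_{L^p}.$$
The function $\psi$ is Lipschitz, and
$$\psi'(0)=\E\big[\tanh'(\xi_1(0))\,\e^{-r\int_0^1|\xi_u(0)|^{r-1}\d u}\big]>0.$$
Letting $z\to0$ and using duality, we obtain $\psi'(0)\|J\|_{L^q}\le C$ for $q=\frac p{p-1}>2$. But $\|J\|_{L^q}=\e^{\lambda^2(q-2)/2}$ is unbounded in $\lambda$.
\end{proof}

\section{Proofs of Theorem \ref{T3} and Theorem \ref{T4}}

Let $r\in(0,1)$ and $V_t(x)=1+\|x\|^2/t$. The radius within which the laws overlap now depends on the position.

\begin{lem}\label{L2}
Assume $(A1^*)$ and $(A2)$--$(A4)$. There is $c\in(0,1]$, depending only on the constants in these assumptions, with the following property. If $t\le1$, $s+t\le T$ and
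$$\|x-y\|<c\,t^{\frac{\kk+2}{2\kk}}V_t(y)^{-a},$$
then $\frac13V_t(y)\le V_t(x)\le3V_t(y)$ and $\|P_{s,s+t}(x,\cdot)-P_{s,s+t}(y,\cdot)\|_{var}\le\frac12$.
\end{lem}

\begin{proof}
The first claim follows from $\|x-y\|^2\le t$. For the second, take the initial time to be $0$ and $x\ne y$, and use the coupling with $L\equiv1/(16\sqrt t)$. By Pinsker's inequality, $\Q_n$ and $\P$ differ by at most $\frac1{32}$ on every event. Let
$$G=\Big\{\int_0^th_s^{1+r}\d s\le c_1tV_t(y)\Big\}.$$
Apply \eqref{M2} and Chebyshev's inequality to $X^n$ under $\Q_n$, and to $Y$ under $\P$. For a sufficiently large constant $c_1$, this gives $\Q_n(G^c)\le\frac1{16}$. On $G\cap\{\si=t\}$, Jensen's inequality yields
$$\int_0^t\Theta_s\d s\ge t\Big(\theta L^\kk\{c_1V_t(y)\}^{-\frac{1-r}{1+r}}\Big)^{\frac1{\kk+1}}=c_2\Big(t^{\frac{\kk+2}{2\kk}}V_t(y)^{-a}\Big)^\alpha,$$
where $\alpha=\frac\kk{\kk+1}$. Proposition \ref{P1}(1) with $b=\alpha$ and $\varphi=1$ now gives
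$$\Q_n(G\cap\{\si=t\})\le\frac{\e^Kc^\alpha}{\alpha c_2}+o(1),\qquad\Q_n(\|Z_\si\|=N)\le\e^KN^{-\alpha}+o(1).$$
Choose $c$ so that $\e^Kc^\alpha/(\alpha c_2)\le\frac1{16}$. For Lipschitz $g$ with values in $[0,1]$, we have $|\E_n\xi_g-P_tg(y)|\le\frac1{32}$. Use Proposition \ref{P1}(3), and let $n\to\infty$ and then $N\to\infty$. We obtain
$$|P_tg(x)-P_tg(y)|\le\tfrac1{32}+\tfrac1{16}+\tfrac1{16}<\tfrac14,$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
As before, we may assume $t-s=\tau\le1$. Take $t_k$ and $\tau_k$ from \eqref{TK}. By Lemma \ref{L2}, Proposition \ref{P2} applies with $\Lambda=3^a$ and
$$\psi_k=c^{-1}\tau_k^{-\frac{\kk+2}{2\kk}}V_{\tau_k}^a\le c^{-1}(k+2)^{\frac{\kk+2}\kk+2a}\,\tau^{-\frac{\kk+2}{2\kk}}V_\tau^a.$$
It therefore suffices to show that, for $u\in[s,t]$ and $z\in\{x,y\}$,
\begin{equation}\label{M4}
\Big(\E\big[\|X_{s,u}(x)-X_{s,u}(y)\|^q\,V_\tau(X_{s,u}(z))^{aq}\big]\Big)^{\frac1q}\le C\|x-y\|V_\tau(z)^a.
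\end{equation}

(a) Here $\frac1q\ge\frac12+a$, and $\E V_\tau(X_{s,u}(z))\le CV_\tau(z)$ by \eqref{M2}. So \eqref{M4} follows from \eqref{M1} and H\"older's inequality.

(b) By $(A3)$ and the bound on $B$, the process $v_u=V_\tau(X_{s,u}(z))$ satisfies
$$\d v_u\le\frac{2C_0}\tau v_u\d u+\d M_u,\qquad\d\<M\>_u\le\frac{8K_0^2}\tau v_u^2\d u.$$
As $u-s\le\tau$, we get $\E v_u^j\le C_jV_\tau(z)^j$ for all $j\ge1$. Since $q<2$, \eqref{M1} and H\"older's inequality give \eqref{M4}.

(c) We have $\|B(t,0)\|_{HS}^2\le2C_0$ by $(A3)$, so \eqref{BL} implies the bound on $B$ in (b), with another constant. Using \eqref{M3} in place of \eqref{M1}, we obtain \eqref{M4} for every $q<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We use the following inequality, valid in any Hilbert space:
\begin{equation}\label{MV}
\<|u|^{r-1}u-|v|^{r-1}v,u-v\>\ge r|u-v|^2(|u|\lor|v|)^{r-1}.
\end{equation}

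(1) Let $\lambda=R^{1-r}/\tau\ge1$, and take
$$\|x\|_\V=\lambda^{\frac1{1+r}}|x|,\qquad A(x)=-\lambda|x|^{r-1}x,\qquad Q=\lambda^{-\frac2{\kk(1+r)}}.$$
By \eqref{MV}, $(W)$ holds with $\theta=r$ and $K=0$. Conditions $(A2)$--$(A4)$ hold with $C_0=\theta_0=1$. For $x\ge R$, the solution without noise at time $\tau$ is
$$\phi(x)=\{x^{1-r}-(1-r)R^{1-r}\}^{\frac1{1-r}},$$
and $\phi'\ge r^{r/(1-r)}>\frac13$. By monotonicity, $\E|X_{0,\tau}(x)-\phi(x)|\le\vv:=Q\sqrt\tau\le R$. For $f=1\land\frac{|\cdot-\phi(R)|}{4\vv}$ it follows that $P_\tau f(R)\le\frac14$ and $P_\tau f(R+12\vv)\ge\frac34$. Since $\vv^{-1}=\tau^{-\frac{\kk+2}{2\kk}}(R^2/\tau)^a$, this proves (1).

(2) We construct a solution which, with probability about $M^{-2}$, grows from norm $1$ to norm $M$ while keeping an accurate record of its initial phase. Fix $\dd\in(0,1)$ with
\begin{equation}\label{DL}
\tfrac2p+2a>1+2\dd.
\end{equation}
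Complex spaces are regarded as real Hilbert spaces.

\emph{Step 1: one stage.} Let $\Gamma\ge2$, $\rho\ge1$ and $\lambda^2=\log\Gamma$. Let $\Pi$ be the projection of $\CC$ onto the disc of radius $\rho$. On $\CC^2$, define $S(\zeta_1,\zeta_2)=(-\zeta_2,\zeta_1)$ and
$$\Psi(\zeta)=(k(\zeta)+S)^{-1}\zeta,\qquad k(\zeta)=\sqrt{(|\zeta|^2/\rho^2-1)^+}.$$
Then $\Psi$ is continuous, $|\Psi(\zeta)|=|\zeta|\land\rho$, and $\Psi=-S$ on the ball of radius $\rho$. The map $\Psi$ is also monotone. Indeed, $\zeta=k\Psi+S\Psi$, where $S$ is skew and $k\Psi$ lies in the normal cone of the ball at $\Psi$. Put
$$\bar A(u,\zeta)=\begin{cases}(-\frac12\lambda^2\Pi\zeta_1,0),&u\in[0,1),\\-\frac\pi2\Psi(\zeta),&u\in[1,2],\end{cases}\qquad\bar B(u,\zeta)=1_{[0,1)}(u)(\lambda\Pi\zeta_1,0).$$
Both maps vanish at $\zeta=0$, and they commute with complex conjugation and with multiplication by $\e^{\ii\phi}$. Since $|\Pi z-\Pi z'|^2\le\<\Pi z-\Pi z',z-z'\>$, the pair $(\bar A,\bar B)$ satisfies $(A1)$ with $K=0$.

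Let $\beta$ be a real Brownian motion. Consider an $\R^2$-valued solution of
\begin{equation}\label{ST}
\d\zeta=\{\bar A(u,\zeta)+\eta_u\}\d u+\bar B(u,\zeta)\d\beta_u,\qquad\zeta(0)=(z,0),\quad z\in[1,2],
\end{equation}
where $\eta$ is any adapted process with $|\eta_u|\le2\vv|\zeta(u)|^r$. We claim that $\Gamma$, $\rho$ and $\vv\in(0,1)$ can be chosen so that always
\begin{equation}\label{PB}
\P\big(\zeta_2(2)\in[\Gamma,2\Gamma]\big)\ge\Gamma^{-2-\dd}.
\end{equation}
If $\eta=0$ and $\rho=\infty$, then $\zeta(2)=(0,z\e^{\lambda\beta_1-\lambda^2})$. So $\zeta_2(2)\in[\frac54\Gamma,\frac74\Gamma]$ with probability at least $c\lambda^{-1}\Gamma^{-2}$, which exceeds $3\Gamma^{-2-\dd}$ for large $\Gamma$. Fix such a $\Gamma$. For large finite $\rho$, the same probability is at least $2\Gamma^{-2-\dd}$, uniformly in $z$. Finally, by monotonicity and Gronwall's lemma, the term $\eta$ changes $\zeta(2)$ by at most $C\vv$ in $L^2(\P)$. This gives \eqref{PB} for small $\vv$. From now on $\Gamma,\rho,\vv$ are fixed.

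\emph{Step 2: the equations.} For $J\ge1$, let $\H=\CC^{J+1}$, with coordinates $x_0,\dots,x_J$ and basis $e_0,\dots,e_J$. Set
$$R_j=\Gamma^j,\qquad M=\Gamma^J,\qquad\omega_j=(M/R_j)^2,\qquad T_j=\sum_{i<j}2/\omega_i,$$
$$\|x\|_\V=M^{\frac2{1+r}}\Big(\sum_j|x_j|^2R_j^{-2}\Big)^{\frac12},\qquad Q=M^{-2a}I.$$
Note that $T:=T_J\in[2\Gamma^{-2},1]$. Define $A_0$ by $\<A_0(x),w\>=-\vv\|x\|_\V^{r-1}\<x,w\>_\V$. For $t\in[T_j,T_{j+1})$, let $A_1(t,x)$ and $B_1(t,x)$ vanish outside the coordinates $j,j+1$. On these coordinates, let them equal
$$\omega_jR_j\bar A(u,\zeta)\quad\text{and}\quad\sqrt{\omega_j}R_j\bar B(u,\zeta),\qquad u=\omega_j(t-T_j),\quad\zeta=(x_j,x_{j+1})/R_j.$$
Put $A_1=B_1=0$ at $t=T$. The equation is
$$\d X=(A_0+A_1)(t,X)\d t+B_1(t,X)\d\beta+Q\d W,$$
where $W$ is a Brownian motion on $\H$ independent of $\beta$.

We have $\|w\|_\V^2\ge M^{2a\kk}\|w\|^2=\|w\|^{2-\kk}\|w\|_Q^\kk$. So \eqref{MV} gives $(W)$ with $\theta=\vv r$ and $K=0$. Condition $(A2)$ is clear. Condition $(A3)$ holds with $\theta_0=\vv$ and with $C_0$ independent of $J$, because $\|Q\|_{HS}^2=2(J+1)M^{-4a}$ is bounded. Finally, $|\bar A(u,\zeta)|\le C|\zeta|^r$ and $|(x_j,x_{j+1})|/R_j\le\Gamma M^{-2/(1+r)}\|x\|_\V$. Since $\omega_jR_j^2=M^2$, these give $|\<A_1(t,v),w\>|\le C\|v\|_\V^r\|w\|_\V$. Thus $(A4)$ also holds uniformly in $J$.

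\emph{Step 3: the rare event.} Let $X(t)$ start from $e_0$, and let $\bar X(t)$ be the solution from $e_0$ with the same $\beta$ and with $Q$ replaced by $0$. By uniqueness, $\bar X$ is real, and $\bar X_i(T_j)=0$ for $i>j$. Let
$$G_j=\{\bar X_i(T_i)\in[R_i,2R_i]\text{ for all }i\le j\}.$$
Conditionally on $\F_{T_j}$, on the event $G_j$, the process $\zeta(u)=R_j^{-1}(\bar X_j,\bar X_{j+1})(T_j+u/\omega_j)$ solves \eqref{ST} with
$$\eta=-\vv\,m^{r-1}(\zeta_1,\Gamma^{-2}\zeta_2),\qquad m=M^{-\frac2{1+r}}\|\bar X\|_\V\ge|\zeta_1|\lor\frac{|\zeta_2|}\Gamma.$$
Since $r<1$, we have $|\eta|\le2\vv|\zeta|^r$. So \eqref{PB} gives $\P(G_J)\ge M^{-2-\dd}$. On the other hand, $\E\|\bar X(t)\|^2\le1$ implies $\P(G_j)\le R_j^{-2}$.

Put $d_j=\E[1_{G_j}\|X(T_j)-\bar X(T_j)\|^2]$. By monotonicity and $G_{j+1}\subset G_j$,
$$d_{j+1}\le d_j+2\omega_j^{-1}\|Q\|_{HS}^2\P(G_j)\le d_j+4(J+1)M^{-4a-2}.$$
Therefore
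$$\P\big(G_J\cap\{\|X(T)-\bar X(T)\|>M^{\dd-2a}\}\big)\le4(J+1)^2M^{-2-2\dd}.$$
With $\phi=2M^{\dd-2a-1}$ and $\arg\in(-\pi,\pi]$, we conclude that for large $J$,
\begin{equation}\label{RE}
\P\big(|X_J(T)|\ge\tfrac M2,\ |\arg X_J(T)|<\phi\big)\ge\tfrac12M^{-2-\dd}.
\end{equation}
Also, by \eqref{M2}, $\P(|X_J(T)|\ge\frac M2)\le CM^{-2}$.

\emph{Step 4: the test function.} Let $f(x)=\frac1{2\pi}1_{\{|x_J|\ge M/2\}}{\rm Arg}(x_J)$, where ${\rm Arg}\in[0,2\pi)$. The solution starting from $\e^{\ii\psi}e_0$ has the law of $\e^{\ii\psi}X$. The jump of ${\rm Arg}$ and \eqref{RE} therefore give
$$P_Tf(\e^{-\ii\phi}e_0)-P_Tf(\e^{\ii\phi}e_0)\ge\tfrac12M^{-2-\dd}-C\phi M^{-2},$$
while $(P_T|f|^p)^{1/p}\le CM^{-2/p}$ on the circle $\{\e^{\ii\psi}e_0\}$. If \eqref{G3} held uniformly in $J$, integration along this circle would give
$$M^{-2-\dd}\le C\phi M^{-2/p}=2CM^{\dd-2a-1-2/p}.$$
For large $J$ this contradicts \eqref{DL}.
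\end{proof}

\section{Applications to specific models}

Let $O\subset\R^d$ be a bounded smooth domain, and let $\Delta$ be the Dirichlet Laplacian. The space $\H$ will be $L^2(O)$ or $H^{-1}(O)$. Let $B(t,\cdot):\H\to\L_{HS}(\U,\H)$ be Lipschitz continuous uniformly in $t$, with $\sup_t\|B(t,0)\|_{HS}<\infty$. Then \eqref{BL} holds. Assume that for some $m>d/2$ and $c>0$,
\begin{equation}\label{ND}
\|B(t,v)^*w\|\ge c\|(-\Delta)^{-m/2}w\|,\qquad t\in[0,T],\ v,w\in\H.
\end{equation}
For example, one may take $\U=\H$ and $B(v)e_i=b_i(v)\lambda_i^{-m/2}e_i$. Here $(\lambda_i,e_i)$ are the eigenpairs of $-\Delta$ in $\H$, and the functions $b_i:\H\to[1,2]$ have a common Lipschitz constant. By \eqref{ND} and interpolation, for each $\dd>0$ and $w\ne0$,
\begin{equation}\label{IP}
\|(-\Delta)^{\dd/2}w\|\ge c'\|w\|\Big(\frac{\|w\|}{\|B(t,v)^*w\|}\Big)^{\dd/m}.
\end{equation}
For the three drifts below, $(A2)$--$(A4)$ and the stated lower bounds on $D_t$ are standard; see \cite[Section 6]{W15}. We write $w=u-v$.

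\subsection{Stochastic porous media equations}

Let $r>1$, $\H=H^{-1}(O)$, $\V=L^{r+1}(O)$ and $A(v)=\Delta(|v|^{r-1}v)$.

\begin{prp}\label{PM}
If $\frac d2<m<\frac{r+1}{r-1}$, then all assertions of Theorem \ref{T1} hold, with
$$\gamma=\frac{r+1+2m}{2\{r+1-m(r-1)\}}.$$
\end{prp}

\begin{proof}
We have $D_t(u,v)+K\|w\|^2\ge c\|w\|_{L^{r+1}}^{r+1}\ge c'\|(-\Delta)^{1/2}w\|^{r+1}$. By \eqref{IP}, condition $(A1^*)$ holds with $\kk=\frac{r+1}m>r-1$.
\end{proof}

This range of $m$ is non-empty for every $r>1$ if $d\le2$, and for $r<\frac{d+2}{d-2}$ if $d\ge3$. In comparison, $(W)$ with $Q=(-\Delta)^{-m/2}$ forces $m\le1$, and hence $d=1$. Even then, \cite{W15} gives a Lipschitz bound only for $m<\frac{r+1}{2r}$.

\subsection{Stochastic $p$-Laplacian equations}

Let $r>1$, $\H=L^2(O)$, $\V=W_0^{1,r+1}(O)$ and $A(v)={\rm div}(|\nabla v|^{r-1}\nabla v)$.

\begin{prp}
If $\frac d2<m<\frac{r+1}{r-1}$, then all assertions of Theorem \ref{T1} hold, with $\gamma$ as in Proposition \ref{PM}.
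\end{prp}

\begin{proof}
Here $D_t(u,v)+K\|w\|^2\ge c\int_O|\nabla w|^{r+1}\ge c'\|(-\Delta)^{1/2}w\|^{r+1}$, and we conclude as before.
\end{proof}

\subsection{Stochastic fast-diffusion equations}

Let $\frac{(d-2)^+}{d+2}<r<1$, $\H=H^{-1}(O)$, $\V=L^{r+1}(O)$ and $A(v)=\Delta(|v|^{r-1}v)$.

\begin{prp}
Let $\dd=1-\frac{d(1-r)}{2(1+r)}>0$. For every $m>d/2$ and $p\in(1,\infty]$, the estimates of Theorem \ref{T3} hold with $\kk=2\dd/m$.
\end{prp}

\begin{proof}
By \eqref{MV} and H\"older's inequality,
$$D_t(u,v)+K\|w\|^2\ge c\|w\|_\V^2(\|u\|_\V\lor\|v\|_\V)^{r-1}.$$
The Sobolev inequality gives
$$\|(-\Delta)^{\dd/2}w\|=\|(-\Delta)^{-(1-\dd)/2}w\|_{L^2}\le C\|w\|_\V.$$
So \eqref{IP} yields $(A1^*)$ with $\kk=2\dd/m$, and case (c) of Theorem \ref{T3} applies.
\end{proof}

\end{document}
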